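# The Exact Range of the Incompatibility of Efficiency and Strategyproofness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomized voting rules face a conflict between efficiency and strategyproofness when agents may be indifferent between alternatives. Brandl, Brandt, Eberl, and Geist proved that no anonymous and neutral rule satisfies both properties once there are four agents and four alternatives. Brandt recently removed neutrality from this statement. Neither result covers three agents. We prove the impossibility for three agents and six alternatives, which determines the exact range of the theorem: its axioms are compatible if and only if random serial dictatorship is efficient. At the new boundary neutrality is indispensable, as we construct an anonymous, efficient, and strongly strategyproof rule for three agents and six alternatives. Without neutrality, the impossibility returns at eight alternatives, and at seven under strong strategyproofness. All proofs are by hand.

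## 1. Introduction

A social decision scheme (SDS) maps the ordinal preferences of a group of agents to a lottery over alternatives. For strict preferences, Gibbard (1977) showed that random dictatorships are the only SDSs that avoid Pareto-dominated alternatives and cannot be manipulated under any consistent utility function. Their standard extension to weak preferences is random serial dictatorship (RSD). It keeps both properties, but it may return a lottery to which all agents prefer another one, whatever their utility functions are.

Brandl et al. (2018) showed that this defect cannot be repaired, even if a manipulation counts only when it pays off under all consistent utility functions. With at least four agents and four alternatives, no anonymous and neutral SDS is efficient and strategyproof. Brandt (2026) proved that neutrality is not needed for this conclusion. On the other side, RSD satisfies all four axioms if there are at most two agents, at most three alternatives, or three agents and at most five alternatives. These results leave open the case of three agents and any number of alternatives from six on.

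Our main result closes this gap: the four axioms are incompatible in all remaining cases. We also show that neutrality plays a different role for three agents than for four. Dropping it makes the other axioms compatible for six alternatives, but not for eight or more. For seven alternatives and no neutrality, we prove the impossibility only under Gibbard's stronger notion of strategyproofness.

The known proofs use improvements that replace two alternatives by two others, and such improvements require four agents. We use a cyclic exchange of three alternatives for three others. If the agents have disjoint sets of favorites, each pair of agents may disagree about the favorites of the third. Efficiency can force one of these disagreements to be decided entirely in favor of one side. We show that, on a suitable class of profiles, this decision can depend only on the report of the third agent. The agents thus play a hat-guessing game. A winning strategy for this game gives our construction, and the lack of one gives the impossibilities without neutrality.

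## 2. The Model

Let $A$ be a set of $m$ alternatives and $N=\{1,\dots,n\}$ a set of agents. A *preference relation* is a complete and transitive relation on $A$, and a *profile* assigns one to each agent. We list indifference classes from best to worst, separated by bars, and write $*$ for the class of all unlisted alternatives. For example, $(a,b\mid c\mid *)$ ranks $a$ and $b$ first and $c$ next.

For a relation $P$, let $T(P)$ be its first (*top*) class and $M(P)$ its second class. All other alternatives are *low* in $P$. We abbreviate $(S\mid *)$ by $[S]$ and omit braces around singletons.

### 2.1 Social Decision Schemes

An *SDS* $f$ maps each profile to a lottery over $A$. It is *anonymous* if permuting the agents does not change the outcome. It is *neutral* if permuting the alternatives permutes the outcome accordingly.

### 2.2 Efficiency and Strategyproofness

An agent *weakly prefers* a lottery $q$ to a lottery $p$ if $q(U)\ge p(U)$ for each of his upper contour sets $U$. He *strictly prefers* $q$ if, in addition, one of these inequalities is strict. This is stochastic dominance, which is equivalent to comparing expected utilities under all consistent utility functions (see Brandl et al., 2018).

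- A lottery is *efficient* if no lottery is weakly preferred to it by all agents and strictly by some. An SDS is efficient if it returns only efficient lotteries.
- An SDS is *strategyproof* if no agent can obtain a strictly preferred lottery by misreporting.
- It is *strongly strategyproof* if each agent weakly prefers the truthful outcome to every outcome he can obtain by misreporting.

Efficient lotteries give probability zero to Pareto-dominated alternatives. We need only one other kind of inefficiency.

**Example 1.** Suppose that there are three agents and six alternatives with
$$
\begin{aligned}
&x'\sim_1 x, && y'\succsim_1 z, && z'\succsim_1 y,\\
&y'\sim_2 y, && z'\succsim_2 x, && x'\succsim_2 z,\\
&z'\sim_3 z, && x'\succsim_3 y, && y'\succsim_3 x,
\end{aligned}
$$
where at least one comparison is strict. Removing probability $\varepsilon$ from each of $x,y,z$ and adding it to each of $x',y',z'$ is an improvement. Hence an efficient lottery gives probability zero to one of $x,y,z$.

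## 3. The Result

**Theorem 1.** *An anonymous and neutral SDS satisfying efficiency and strategyproofness exists if and only if $n\le2$, or $m\le3$, or $n=3$ and $m\le5$.*

The new part is the impossibility for $n=3$ and $m\ge6$. The second theorem describes what happens without neutrality.

**Theorem 2.** *Let $n=3$.*

1. *If $m\le6$, there is an anonymous, efficient, and strongly strategyproof SDS.*
2. *If $m\ge7$, no anonymous SDS is efficient and strongly strategyproof.*
3. *If $m\ge8$, no anonymous SDS is efficient and strategyproof.*

The following table shows when an efficient and anonymous SDS for three agents exists.

| Further axioms | $m\le5$ | $m=6$ | $m=7$ | $m\ge8$ |
|---|---|---|---|---|
| neutral, strategyproof | yes | no | no | no |
| strongly strategyproof | yes | yes | no | no |
| strategyproof | yes | yes | open | no |

For $n=3$ and $m=6$, the four axioms of Theorem 1 are independent. RSD violates only efficiency, maximal lotteries violate only strategyproofness, and serial dictatorship violates only anonymity (see Aziz et al., 2018). The SDS of Theorem 2(1) violates only neutrality.

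### 3.1 Related Results for Social Choice

Brandl et al. (2018) proved the impossibility in Theorem 1 for $m,n\ge4$ with an SMT solver, and Brandt and Lederer (2025) gave a simpler proof. The closest recent work is by Brandt (2026). His Corollary 4 states that, for $m,n\ge4$, no equitable SDS is efficient and strategyproof. Equity is a weakening of anonymity. Together with this corollary, Theorem 2 and the known properties of RSD decide the anonymous problem for every pair $(m,n)$ except $(7,3)$. Under strong strategyproofness, they decide it for all pairs.

Brandt also shows that, for $m\ge4$, every efficient and strategyproof SDS has a decisive coalition of at most three agents. This places no restriction on an electorate of three. Earlier three-agent impossibilities use stronger axioms, such as those based on pairwise comparison of lotteries (see Aziz et al., 2018). To our knowledge, none was known for the axioms considered here.

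### 3.2 Related Results for Assignment

Assigning three objects to three agents is a social choice problem with six alternatives. If preferences over objects are strict, RSD is efficient on this subdomain (Bogomolnaia and Moulin, 2001). The new case of Theorem 1 therefore does not carry over to it. With indifferences between objects, Aziz et al. (2016) proved a three-agent impossibility for extensions of the probabilistic serial rule. Our results do not prescribe the outcome on any subdomain.

## 4. Proving the Result

We first reduce each impossibility to the smallest number of alternatives, following Brandl et al. (2018, Lemma 1).

**Lemma 1.** *An efficient SDS for $m$ alternatives induces one for any $m'<m$ alternatives and the same agents. Anonymity, neutrality, and both notions of strategyproofness are preserved.*

*Proof.* Append the $m-m'$ extra alternatives to every report as a new last class and apply the given SDS. The extra alternatives are Pareto-dominated, and comparisons of lotteries over the others are unchanged. ∎

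Sections 4.1–4.4 prove the three-agent impossibilities, and Section 4.5 proves the possibilities. The impossibilities for $m,n\ge4$ are the results cited in Section 3.1.

### 4.1 Framework, Anonymity, and Neutrality

Until the end of Section 4.4, let $n=3$ and let $f$ be anonymous, efficient, and strategyproof. We write profiles as unordered triples. An agent facing the reports $Q,R$ has the *options* $f(P',Q,R)$, where $P'$ ranges over all relations. Define
$$h(S;Q,R)=\max_{P'} f(P',Q,R)(S).$$
An option is *ideal* for $P$ if it gives probability $h(T(P);Q,R)$ to $T(P)$ and is supported on $T(P)\cup M(P)$.

**Lemma 2.** *Let $p=f(P,Q,R)$ and let $q$ be an option against $Q,R$.*

- (a) *If $q$ is weakly preferred to $p$ under $P$, they agree on all upper contour sets of $P$.*
- (b) *If $p$ and $q$ are supported on $T(P)\cup M(P)$, then $p(T(P))\ge q(T(P))$.*
- (c) *If $q$ is ideal for $P$, so is $p$.*
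- (d) *If $p(T(P))=q(T(P))$ and both are supported on $T(P)\cup M(P)\cup\{\ell\}$ for a low alternative $\ell$, then $p(\ell)\le q(\ell)$.*
- (e) *We have $h(S;Q,R)=f([S],Q,R)(S)$. If $s\in S$ Pareto-dominates every other member of $S$ with respect to $Q$ and $R$, then $h(S;Q,R)=h(s;Q,R)$.*

*Proof.* Part (a) restates strategyproofness, and (b)–(d) are special cases of it. The first claim of (e) is (b) for $P=[S]$. For the second, $s$ is the only Pareto-optimal member of $S$ in $([S],Q,R)$. ∎

Two relations $Q,R$ *match at $(b,c)$* if their top classes are disjoint, $T(Q)\cap M(R)=\{b\}$, and $T(R)\cap M(Q)=\{c\}$. A profile $(P,Q,R)$ is *simple with winners $(a,b,c)$* if its three pairs match at $(a,b)$, $(a,c)$, and $(b,c)$.

In a simple profile, every alternative other than $a,b,c$ is Pareto-dominated by one of these. This remains true if $P$ is replaced by $[a]$. By Lemma 2(b) and (e),
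$$f(P,Q,R)(a)=h(a;Q,R),\qquad h(a;Q,R)+h(b;P,R)+h(c;P,Q)=1. \tag{1}$$

For distinct $a,b,c$, put $H_a=(a\mid b,c\mid *)$ and define $H_b,H_c$ analogously. Let $\beta(a;b,c)=f(H_a,H_b,H_c)(a)$. For any $P$ with $a\in T(P)$ and $b,c\in M(P)$, let
$$\tau(P,a;b,c)=f(P,H_b,H_c)(b)-\beta(b;a,c).$$
By (1), the probability of $a$ in $(P,H_b,H_c)$ is $\beta(a;b,c)$. Hence $\tau(P,a;b,c)=-\tau(P,a;c,b)$.

**Lemma 3.** *Let $Q,R$ match at $(b,c)$ and let $a\in M(Q)\cap M(R)$. Then*
$$h(a;Q,R)=\beta(a;b,c)+\tau(Q,b;a,c)+\tau(R,c;a,b). \tag{2}$$
*The average of $h(\pi(a);\pi(Q),\pi(R))$ over all permutations $\pi$ of $A$ is $1/3$. In particular, $h(a;Q,R)=1/3$ if $f$ is neutral.*

*Proof.* The profiles $(H_a,Q,R)$, $(H_a,H_b,R)$, and $(H_a,Q,H_c)$ are simple. By (1),
$$h(a;Q,R)=1-f(H_a,H_b,R)(b)-f(H_a,Q,H_c)(c),$$
which gives (2). The average of $\beta$ is $1/3$ by symmetry. Exchanging $a$ and $c$ fixes $Q$ and $b$ and reverses the sign of $\tau(Q,b;a,c)$, so this term averages to zero. The same holds for the last term. ∎

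### 4.2 Six Alternatives

**Proposition 1.** *If $m=6$, then $f$ is not neutral.*

*Proof.* Suppose that $f$ is neutral, and let
$$P_1=(x,x'\mid y',z\mid z'\mid y),\quad P_2=(y,y'\mid z',x\mid x'\mid z),\quad P_3=(z,z'\mid x',y\mid y'\mid x).$$
The permutation $(x\,y\,z)(x'\,y'\,z')$ permutes these relations. By symmetry and Example 1, the outcome $o=f(P_1,P_2,P_3)$ is uniform on $\{x',y',z'\}$.

*Step 1.* Let $Q=(x'\mid y,z',x\mid *)$ and $p=f(Q,P_2,P_3)$. In this profile, $y$ Pareto-dominates $y'$, and $z'$ Pareto-dominates $x$ and $z$. This remains true if $Q$ is replaced by $[x']$, or if $P_3$ is replaced by $[z']$. Lemma 2(b) and (e) give
$$p(x')=h(x';P_2,P_3)\ge o(x')=\tfrac13,\qquad p(z')=h(z';Q,P_2).$$
By Lemma 3, $p(y)\le h(y;Q,P_3)=1/3$.

By reporting $(y\mid x',z'\mid *)$, agent 2 creates a simple profile, whose outcome is uniform on $\{x',y,z'\}$. He weakly prefers this lottery to $p$, so $p$ is uniform on this set as well. Exchanging $y$ and $y'$ fixes $P_2$ and turns $Q$ into $Q'=(x'\mid y',z',x\mid *)$. We conclude that
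$$h(x';P_2,P_3)=h(z';Q',P_2)=\tfrac13. \tag{3}$$

*Step 2.* By (3), $o$ is ideal for $Q'$, and hence so is $r=f(Q',P_2,P_3)$. Since $z'$ Pareto-dominates $x$, the lottery $r$ is supported on $\{x',y',z'\}$. From $r(x')=1/3$ and (3), we get $r(z')\le1/3\le r(y')$.

*Step 3.* Let $R=(z'\mid y,x,x'\mid *)$ and $q=f(Q',P_2,R)$. Again $z'$ Pareto-dominates $x$ and $z$. Lemmas 2(e) and 3 give
$$q(x')\le h(\{x,x'\};P_2,R)=h(x;P_2,R)=\tfrac13,$$
$$q(\{y,y'\})\le h(\{x,y,y'\};Q',R)=h(x;Q',R)=\tfrac13.$$
Thus $q(z')\ge1/3\ge q(y')$, so $q$ is weakly preferred to $r$ under $P_3$. Lemma 2(a) yields $q(z')=q(y')=1/3$. It follows that $q(y)=0$ and $q(x')=1/3$.

*Step 4.* Against $P_2,R$, the lottery $q$ is ideal for $(x,x'\mid y',z'\mid *)$. So is the outcome of reporting this relation. As $x$ Pareto-dominates $x'$, that outcome gives $1/3$ to $x$ and the remainder to $y'$ and $z'$. It is therefore ideal for $R'=(x\mid y',z',x'\mid *)$.

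Consequently, $s=f(R',P_2,R)$ satisfies $s(x)=1/3$ and $s(y)=s(z)=0$. Moreover, $s(x')=0$ by Pareto dominance. The permutation $(x\,z')(y\,y')$ fixes $P_2$ and exchanges $R$ and $R'$, so $s(z')=1/3$ and $s(y')=0$. These probabilities sum to $2/3$, a contradiction. ∎

### 4.3 Dropping Neutrality

Let $m=8$. We first recover the value $1/3$ without neutrality. Call a relation *rich* if its second class has at least three members and some alternative is low.

**Lemma 4.** *If the relations $Q,R$ in Lemma 3 are rich, then $h(a;Q,R)=1/3$.*

*Proof.* Take distinct $b,c,w,x,x'$, and let
$$O=(x,x'\mid b,c,w\mid *),\qquad R=(c\mid x',w,b\mid *).$$
Let $Q$ be any relation with $b\in T(Q)$ and $x,w,c\in M(Q)$ in which $x'$ is low. In $(O,Q,R)$, every alternative outside $\{x,x',b,c\}$ is Pareto-dominated by $b$. By Lemma 2(e), $h(\{x,x'\};Q,R)\le h(\{x,x',w\};Q,R)=h(w;Q,R)$. Hence
$$h(w;Q,R)+h(b;O,R)+h(c;O,Q)\ge1. \tag{4}$$
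This holds for every relabeling of the alternatives. By Lemma 3, the left-hand side averages to one. Therefore (4) is always an equality.

Substitute (2) into (4). The only terms that involve $Q$ are $\tau(Q,b;w,c)+\tau(Q,b;c,x)$, so this sum is the same for all such $Q$. For two such relations, let $\Delta(s,t)$ be the difference of their values $\tau(\cdot,b;s,t)$. Permuting the roles of $w,c,x$ gives
$$\Delta(w,c)+\Delta(c,x)=\Delta(c,x)+\Delta(x,w)=\Delta(x,w)+\Delta(w,c)=0,$$
so all three differences vanish. Thus two relations with $b$ on top have the same value $\tau(\cdot,b;s,t)$ whenever they share a low alternative and their second classes share $s$, $t$, and a third alternative.

Every rich relation with $b$ on top and $s,t$ in its second class is related in this way to some $(b\mid s,t,r\mid *)$. Two relations of the latter form are both related to $(b\mid s,t,r,r'\mid *)$. Hence, for rich relations, $\tau(\cdot,b;s,t)$ depends only on $b,s,t$. By (2), the value $h(a;Q,R)$ for rich $Q,R$ is a number $\alpha(a;b,c)=\alpha(a;c,b)$.

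Equality in (4) now reads
$$\alpha(w;b,c)+\alpha(b;x',c)+\alpha(c;x,b)=1.$$
Varying $w$ shows that $\alpha$ does not depend on its first argument. Varying $x'$ shows that it does not depend on its second, and by symmetry not on its third. So $\alpha=1/3$. ∎

Two rich relations are *linked* if their top classes are disjoint, each top class meets the other relation's second class, and the two second classes intersect. A profile is linked if its relations are pairwise linked.

**Lemma 5.** *If $Q,R$ are linked and $S$ is disjoint from $T(Q)\cup T(R)$, then $h(S;Q,R)\le1/3$. In a linked profile, each top class receives probability $1/3$.*

*Proof.* We may assume that $S=A\setminus(T(Q)\cup T(R))$. Let $C=M(Q)\cap M(R)$, and choose $w\in C$, $b\in T(Q)\cap M(R)$, and $c\in T(R)\cap M(Q)$. In $([S],Q,R)$, the alternative $w$ Pareto-dominates $S\setminus C$. It therefore suffices to show that $p(C)\le1/3$ for $p=f([C],Q,R)$.

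Choose $\ell$ low in $R$ and $\ell'$ low in $Q$, and put
$$\tilde Q=(b\mid w,c,\ell\mid *),\qquad \tilde R=(c\mid w,b,\ell'\mid *).$$
By Pareto dominance, $p$ is supported on $T(Q)\cup M(Q)$, and $q=f([C],\tilde Q,R)$ is supported on $\{w,b,c\}$. Lemmas 2(b) and 4 give
$$p(T(Q))\ge q(b)\ge 1-h(w;\tilde Q,R)-h(c;[C],\tilde Q)=\tfrac23-h(c;[C],\tilde Q).$$
Symmetrically, $p(T(R))\ge\frac23-h(b;[C],\tilde R)$.

The profile $([C],\tilde Q,\tilde R)$ is simple. By (1) and Lemma 4, the two subtracted terms sum to $2/3$. Thus $p(T(Q))+p(T(R))\ge2/3$, which proves the first claim.

In a linked profile, each top class together with all alternatives outside the three top classes has probability at most $1/3$. Adding these three bounds proves the second claim. ∎

Now fix a relation $O$ with $|T(O)|\in\{2,3\}$ and $|M(O)|=3$, and distinct $x,x'\in T(O)$. An *$(x,x')$-duel of $O$* is a linked profile $(O,Q,R)$ with the following properties.

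- We have $T(O)\cap M(Q)=\{x\}$ and $T(O)\cap M(R)=\{x'\}$, and any further member of $T(O)$ is Pareto-dominated. The last requirement is automatic if $Q$ or $R$ has only three classes.
- We have $T(Q)\cap M(O)\cap M(R)=\{b\}$ and $T(R)\cap M(O)\cap M(Q)=\{c\}$ for some $b,c$, called the *positions*.

By Lemma 5 and Pareto dominance, a duel gives probability $1/3$ to each of $b$, $c$, and $\{x,x'\}$.

**Lemma 6.** *The probability $\sigma(O;x,x')$ of $x$ is the same in all $(x,x')$-duels of $O$. We have $\sigma(O;x,x')+\sigma(O;x',x)=1/3$, and $\sigma(O;x,x')=1/6$ if $|T(O)|=3$.*

*Proof. Fixed positions.* Suppose that two duels have the same positions and differ only in $Q$, or only in $R$. Applying Lemma 2(d) in both directions shows that they have the same outcome.

Starting from any duel, replace $Q$ by $(b\mid M(Q)\mid *)$ and then $R$ by $(c\mid M(R)\mid *)$. Next, enlarge the two second classes in turn until their last classes are $T(O)\setminus\{x\}$ and $T(O)\setminus\{x'\}$, respectively. Each step yields a duel with the same positions, and the final duel depends only on these positions.

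*Changing positions.* Write $M(O)=\{b,c,d\}$, and let $e,s$ be two low alternatives of $O$. Define
$$
\begin{aligned}
Q^+&=(b\mid x,c,d,e,s\mid *), & R^-&=(c,e\mid x',b,s\mid *),\\
Q^-&=(b\mid x,d,e,s\mid *), & R^+&=(c,d,e\mid x',b,s\mid *).
\end{aligned}
$$
The profiles $D_1=(O,Q^+,R^-)$, $D_2=(O,Q^-,R^-)$, and $D_3=(O,Q^-,R^+)$ are linked. Moreover, $D_1$ and $D_3$ are duels with positions $(b,c)$ and $(b,d)$. The lottery $f(D_2)$ gives $1/3$ to each of $b$, $\{c,e\}$, and $\{x,x'\}$. It is an option for $Q^+$ in $D_1$ and for $R^+$ in $D_3$. Lemma 2(d), with $\ell=x'$ and $\ell=x$ respectively, gives
$$f(D_1)(x')\le f(D_2)(x')\le f(D_3)(x').$$
Exchanging $c$ and $d$ shows that positions $(b,c)$ and $(b,d)$ yield the same probability. By symmetry, the first position can be changed too. Such changes connect all ordered pairs in $M(O)$, so $\sigma$ is well defined. The formula for the sum follows from anonymity.

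*Three favorites.* This step is a form of the field expansion argument familiar from Arrow's theorem (see Sen, 1986). Let $T(O)=\{x,x',x''\}$ and $R=(c\mid x',b,d\mid x\mid *)$. Consider the reports
$$Q=(b\mid x,c,d\mid *),\quad Q^\circ=(b\mid x,x'',c,d\mid *),\quad Q''=(b\mid x'',c,d\mid *).$$
With $O$ and $R$, the first forms an $(x,x')$-duel and the third an $(x'',x')$-duel. The second forms a linked profile in which $x$ Pareto-dominates $x''$. Applying Lemma 2(d) to $Q$ and to $Q^\circ$ gives
$$\sigma(O;x',x)\le f(O,Q^\circ,R)(x')\le\sigma(O;x',x'').$$
By symmetry, equality holds. So $\sigma(O;t,t')$ depends only on $t$. Any two of the three resulting values sum to $1/3$, and hence all equal $1/6$. ∎

We say that $O$ *rejects* $x$ in favor of $x'$ if $\sigma(O;x,x')=0$. A relation with two favorites rejects at most one of them, and a relation with three favorites rejects none.

**Proposition 2.** *For $m=8$, no such SDS $f$ exists.*

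*Proof.* Name the alternatives $x,x',y,y',z,z',v,w$ arbitrarily, and let
$$P_1=(x,x'\mid y',z,w\mid *),\quad P_2=(y,y'\mid z',x,w\mid *),\quad P_3=(z,z',v\mid x',y,w\mid y'\mid x).$$
This profile is linked, and $v$ is Pareto-dominated. Its outcome $p$ therefore gives $1/3$ to each of $\{x,x'\}$, $\{y,y'\}$, and $\{z,z'\}$. By Example 1, one of $x,y,z$ has probability zero.

Suppose that $p(x)=0$. By Lemma 5, $p$ is ideal for $P^\circ=(T(P_3)\cup\{w\}\mid x',y,y'\mid *)$ against $P_1,P_2$. Hence so is $f(P_1,P_2,P^\circ)$. In the latter profile, $w$ Pareto-dominates $T(P_3)$ and $y'$ Pareto-dominates $y$. Its outcome thus gives $1/3$ to $w$ and the remainder to $x'$ and $y'$.

This outcome is ideal for $R=(w\mid x',y',z'\mid *)$, so $f(P_1,P_2,R)(x)=0$. But $(P_1,P_2,R)$ is an $(x,x')$-duel of $P_1$, with positions $(y',w)$. Hence $P_1$ rejects $x$.

The same argument applies after cyclically permuting the agents and the letters $x,y,z$. Thus $p(y)=0$ implies that $P_2$ rejects $y$, and $p(z)=0$ implies that $P_3$ rejects $z$. The latter is impossible. For every naming of the alternatives, we obtain
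$$P_1\text{ rejects }x\quad\text{or}\quad P_2\text{ rejects }y. \tag{5}$$

Apply (5) with $(y',y,x',x,z',z)$ in place of $(x,x',y,y',z,z')$. This exchanges $P_1$ and $P_2$ and shows that $P_2$ rejects $y'$ or $P_1$ rejects $x'$. Consequently, each of $P_1,P_2$ rejects exactly one favorite, and
$$P_1\text{ rejects }x\iff P_2\text{ rejects }y'. \tag{6}$$

Exchanging the names $z'$ and $v$ leaves $P_1$ unchanged and swaps a member of the second class of $P_2$ with a low alternative. By (6), this swap does not change the alternative that $P_2$ rejects. Since the naming is arbitrary, no swap of this kind does.

Finally, exchange the names $x$ and $x'$. Again $P_1$ is unchanged and $P_2$ undergoes such a swap. So (6) implies that $P_1$ rejects $x$ if and only if it rejects $x'$, a contradiction. ∎

### 4.4 Strong Strategyproofness

Under strong strategyproofness, the alternative $w$ is not needed.

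**Proposition 3.** *If $m=7$, then $f$ is not strongly strategyproof.*

*Proof.* Suppose it is. Then $f(P,Q,R)(U)=h(U;Q,R)$ for every upper contour set $U$ of $P$. Gibbard (1977) proved that, for $m\ge3$ and strict preferences, a strongly strategyproof SDS that avoids Pareto-dominated alternatives is a random dictatorship. By anonymity, each agent has weight $1/3$.

If $k$ agents rank $s$ uniquely first, then $s$ has probability at least $k/3$. Indeed, this probability does not change when these agents switch to strict relations with $s$ first. It does not increase when the others switch to strict relations with $s$ last, and it is then $k/3$. Since an agent may report any one of his favorites as his unique favorite, it follows that:

- every top class has probability at least $1/3$;
- a top class has probability at least $2/3$ if it contains the unique favorite of another agent;
- a top class has probability one if it contains the unique favorites of both other agents.

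For distinct $x,x'\in T(O)$, let $\gamma(O;x,x')=f(O,[x],[x'])(x)$. By the last point and Pareto dominance, $\gamma(O;x,x')+\gamma(O;x',x)=1$. Say now that $O$ rejects $x$ if $\gamma(O;x,x')\le1/3$.

Suppose that $T(O)=\{x,x',x''\}$, and let $R=(x'\mid x\mid *)$. For $t\in\{x,x''\}$, the outcome of $(O,[t],R)$ is supported on $\{t,x'\}$ and gives $\gamma(O;x',t)$ to $x'$. Hence $h(t;O,R)=1-\gamma(O;x',t)$. Lemma 2(e) gives $h(x'';O,R)\le h(x;O,R)$, so $\gamma(O;x',x)\le\gamma(O;x',x'')$. As in Lemma 6, all values of $\gamma(O;\cdot,\cdot)$ are equal, here to $1/2$. So $O$ rejects nothing.

Consider the profile from Proposition 2 with $w$ deleted. Each top class has probability $1/3$, the alternative $v$ is Pareto-dominated, and one of $x,y,z$ has probability zero. Suppose that $x$ does. Then $T(P_3)\cup\{x'\}$ has probability $2/3$. It has at least this probability under $p=f(P_1,P_2,P^\circ)$, where $P^\circ=(x'\mid T(P_3)\mid *)$.

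Since $p(T(P_1))\ge2/3$ and $p(T(P_2))\ge1/3$, we get $p(x')=2/3$. The upper contour set $T(P_2)\cup M(P_2)$ contains $x$ but not $x'$. Therefore $h(x;P_1,P^\circ)\le1/3$. The outcome of $(P_1,[x],P^\circ)$ is supported on $\{x,x'\}$, so it gives at least $2/3$ to $x'$. The same then holds in $(P_1,[x],[x'])$, so $P_1$ rejects $x$.

The cases of $y$ and $z$ are analogous, and we obtain (5). The rest of the proof of Proposition 2 applies with $w$ deleted. ∎

### 4.5 Possibility Results

The next lemma identifies the inefficiencies that have to be avoided. Its first assertion yields the known efficiency of RSD in small cases (see Aziz et al., 2018).

**Lemma 7.** *Let $p$ be an inefficient lottery whose support consists of Pareto-optimal alternatives, each in some agent's top class. Then $n\ge3$ and $m\ge4$, and $m\ge6$ if $n=3$. If $n=3$ and $m=6$, agents and alternatives can be named so that $x,y,z$ have positive probability and*
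$$
\begin{aligned}
&x\sim_1x'\succ_1y'\succsim_1z\succ_1z'\succsim_1y,\\
&y\sim_2y'\succ_2z'\succsim_2x\succ_2x'\succsim_2z,\\
&z\sim_3z'\succ_3x'\succsim_3y\succ_3y'\succsim_3x.
\end{aligned}\tag{7}
$$

*Proof.* Let $q$ improve on $p$, and put $d=q-p$, $G=\{a:d(a)>0\}$, and $L=\{a:d(a)<0\}$. Every upper contour set $U$ satisfies $d(U)\ge0$, and some inequality is strict. Say that agent $i$ *blocks* $(\ell,g)\in L\times G$ if $\ell\succ_i g$.

If nobody blocks $(\ell,g)$, all agents are indifferent between $\ell$ and $g$, because $\ell$ is Pareto-optimal. We can then cancel mass between them without changing any $d(U)$. So we may assume that every pair is blocked.

Each agent $i$ has a best member $g_i$ of $G\cup L$ that lies in $G$, and a worst member $\ell_i$ that lies in $L$. He blocks no pair containing $g_i$ or $\ell_i$. Hence $|G|,|L|\ge2$, and so $m\ge4$. If $n\le2$, the pair $(\ell_1,g_n)$ would be unblocked.

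Let $n=3$, and let $i,j,k$ denote distinct agents. If $g_i=g_j$, the pair $(\ell_k,g_i)$ is unblocked. So the $g_i$ are distinct, and likewise the $\ell_i$. Thus $m\ge6$.

Now let $m=6$. Agent $i$ must block $(\ell_j,g_k)$ and $(\ell_k,g_j)$. Say that $i$ *covers* $k$ if he also blocks $(\ell_k,g_k)$. Every agent is covered by another one.

If $j$ covers $i$, then $\ell_j$ is the only member of $L$ that $j$ ranks weakly below $g_i$. Hence $|d(\ell_j)|\ge d(g_i)$. If $i$ covered both $j$ and $k$, he would rank $\ell_j,\ell_k$ above $g_j,g_k$. This would give $d(g_i)\ge|d(\ell_j)|+|d(\ell_k)|$, contradicting the previous inequality for the agent who covers $i$.

Covering is therefore a cyclic permutation of the agents. If $i$ covers $k$, then
$$g_i\succsim_i\ell_k\succ_i g_j\succsim_i\ell_j\succ_i g_k\succsim_i\ell_i.$$
Every member of $L$ lies in some top class, so the first comparison is an indifference. Number the agents so that 1 covers 3. Setting $(x',y',z')=(g_1,g_2,g_3)$ and $(x,y,z)=(\ell_3,\ell_1,\ell_2)$ gives (7). ∎

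RSD, with remaining ties broken uniformly, is anonymous, neutral, and strongly strategyproof. It selects only Pareto-optimal favorites. Lemma 7 therefore gives the possibility part of Theorem 1, and Theorem 2(1) for $m\le5$.

**Proposition 4.** *For $n=3$ and $m=6$, there is an anonymous, efficient, and strongly strategyproof SDS.*

*Proof.* Let $A=\{1,\dots,6\}$. For a two-element set $T\ne\{1,2\}$, define its *marker* as $\min T$ and its *signal* as
$$
\begin{cases}
2&\text{if }1\in T,\\
1&\text{if }2\in T,\\
\min(\{3,4,5,6\}\setminus T)&\text{otherwise.}
\end{cases}
$$
A relation with top class $T$ has a *default* in $T$. The default is the marker if at least two alternatives are ranked strictly below the signal, and the other member of $T$ otherwise. For $T=\{1,2\}$, the default is $1$. This encodes the classical two-player hat-guessing strategy in which one player bets on equal colors and the other on different colors (see Butler et al., 2008).

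The SDS draws an agent uniformly at random and selects from his top class $T$ as follows.

- If $|T|=2$, select the member of $T$ that Pareto-dominates the other, if there is one. Otherwise select the drawn agent's default.
- If $|T|\ne2$, order the other two agents uniformly at random. Let each in turn keep his best remaining members of $T$, and select the smallest survivor.

This SDS is anonymous. A truthful drawn agent always obtains a favorite. The other two agents face either a serial dictatorship or a monotone choice between two alternatives, with $T$ and the default fixed. So the SDS is strongly strategyproof.

Every selected alternative is a Pareto-optimal favorite. By Lemma 7, it remains to show that in a profile of the form (7), one of $x,y,z$ has probability zero. In such a profile, the top classes partition $A$ into pairs, and the defaults are selected.

Two of these pairs have each other's markers as signals. They are the pairs containing $1$ and $2$ if these are different pairs, and the two remaining pairs otherwise. By cyclic symmetry, assume that they are $X=\{x,x'\}$ and $Y=\{y,y'\}$.

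By (7), agent 1 selects the marker of $X$ if and only if the marker of $Y$ is $y'$. Agent 2 selects the marker of $Y$ if and only if the marker of $X$ is $x$. If the markers are $(x,y)$ or $(x',y')$, agent 1 selects $x'$. If they are $(x,y')$ or $(x',y)$, agent 2 selects $y'$. Thus $x$ or $y$ has probability zero. ∎

Together with Lemma 1, Propositions 1–4 complete the proofs of Theorems 1 and 2.

## 5. Conclusion

We have determined all numbers of agents and alternatives for which anonymity, neutrality, efficiency, and strategyproofness are compatible. No SDS satisfies these axioms unless RSD already does. Giving up neutrality enlarges this range. Under strong strategyproofness, it adds exactly the case of three agents and six alternatives.

One case is not settled. We do not know whether an anonymous, efficient, and strategyproof SDS exists for three agents and seven alternatives. Such an SDS could be neither neutral nor strongly strategyproof. Our proof for eight alternatives uses one extra alternative to fix the probabilities of the top classes and another to give one agent three favorites. We have not found a way to dispense with either. It would also be interesting to know whether anonymity can be weakened to equity for three agents, as Brandt (2026) has shown for four or more.
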